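# A direct proof of the Chen–Han–Zhou criterion and of its four applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the criterion of Chen, Han and Zhou for an HRS-tilt to induce a derived equivalence. It rests on two computations with the extension product $*$ and needs no second tilt. We then prove the four applications of the criterion due to Pavon. We also show that every torsion pair in the module category of a commutative noetherian ring induces a derived equivalence.

## 1. Introduction

Let $\tau=(\mathcal T,\mathcal F)$ be a torsion pair in an abelian category $\mathcal A$. For classes $\mathcal X,\mathcal Y$ in a triangulated category, $\mathcal X*\mathcal Y$ is the class of objects $z$ that fit into a triangle $x\to z\to y\to x[1]$ with $x\in\mathcal X$ and $y\in\mathcal Y$. By [HRS],
$$\mathcal H=\mathcal F*\mathcal T[-1]$$
is the heart of a bounded t-structure on $D^b(\mathcal A)$.

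Let $G\colon D^b(\mathcal H)\to D^b(\mathcal A)$ be any *realisation functor*, that is, a triangle functor extending the inclusion of $\mathcal H$. One exists by [BBD, §3.1].

**Theorem 1 (the CHZ criterion).** *The following are equivalent.*

- **(a)** *$G$ is an equivalence.*
- **(b)** *$\mathcal A$ lies in the essential image of $G$.*
- **(c)** *$\mathcal A\subseteq\mathcal H*\mathcal H[1]$.*
- **(d)** *Every $a\in\mathcal A$ fits into an exact sequence*
$$0\to f_0\to f_1\to a\to t_0\to t_1\to0\qquad(f_i\in\mathcal F,\ t_i\in\mathcal T)\tag{1}$$
*whose class in $\operatorname{Ext}^3_{\mathcal A}(t_1,f_0)$ is zero.*

We call $\tau$ *derived* if these conditions hold. This does not depend on the choice of $G$.

### Previous results

Theorem 1 is due to Chen, Han and Zhou [CHZ, Theorem A and Proposition 3.2]. Their proof tilts a second time, obtaining a heart $\mathcal A'\subseteq D^b(\mathcal H)$. They prove that $G$ restricts to a fully faithful functor $\mathcal A'\to\mathcal A$, using two lemmas on functors compatible with torsion pairs and a comparison of Yoneda groups. They then determine the image of this functor, and show that it is an equivalence exactly when $G$ is.

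This is the only proof of the full criterion that I know, and it is the approach quoted in the recent paper [HH]. The short proof in [C] concerns the tilting and cotilting cases of [HRS].

The criterion is the central theorem of Pavon's paper [P, Theorem 1.4], where it is quoted without proof. Pavon applies it to four settings:

1. torsion pairs that split a generating or cogenerating class;
2. categories of global dimension at most two;
3. (co)hereditary torsion pairs over artin algebras;
4. 2-tilting acyclic algebras.

### What is new

**A simpler proof of Theorem 1 in full generality (§2).** Every complex is built from its terms by brutal truncation. Substitute (c) for each term and use $\mathcal H*\mathcal H=\mathcal H$. The product telescopes, so the tilted t-structure also has brutal truncations, and this forces $G$ to be an equivalence. The second heart and all the results about it become unnecessary. A second computation with $*$ gives (c)⇔(d).

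**Short proofs of the four applications (§§3–6).** No result of [P] or [CHZ] is assumed. We also correct the path version of the third application, which can fail for non-monomial relations.

**A stronger result for commutative rings (Theorem 4).** Every torsion pair in $\operatorname{Mod}R$ is derived when $R$ is commutative noetherian. This was known for hereditary torsion pairs [PaV, Corollary 5.11] and for regular rings [P, Proposition 2.7]. I have not seen the general statement in the literature.

### Ideas taken from elsewhere

The link between brutal ("silly") filtrations and higher extensions appears in Positselski [Po, Appendix B]. Step 2 below is close to the proof of [CHZ, Theorem B]; see also the complicial t-structures of [Pl]. Step 3 is the classical effacement argument of [BBD, 3.1.16], which we include in full. Viewing (1) as a three-term complex, and testing it on generators, follow [PaV]. For finite-dimensional algebras, the closure properties in Lemma 2 also appear in [HH].

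## 2. Proof of Theorem 1

Besides the basic properties of t-structures, we use three standard facts.

- The product $*$ is associative [BBD, 1.3.10], and every heart satisfies $\mathcal H*\mathcal H=\mathcal H$.
- By brutal truncation, a complex over an abelian category $\mathcal B$ with terms in degrees $r,\dots,s$ lies in $\mathcal B[-s]*\mathcal B[-s+1]*\dots*\mathcal B[-r]$.
- Given an exact sequence (1), let $K=(f_1\to a\to t_0)$, in degrees $-1,0,1$. Up to sign and shift, the class of (1) is the last map of the truncation triangle
$$f_0[1]\to K\to t_1[-1]\to f_0[2].$$
This triangle is functorial in $K$. So the class is zero if and only if $K\cong f_0[1]\oplus t_1[-1]$.

**(a)⇒(b)** is trivial.

**(b)⇒(c).** Let $a\in\mathcal A$ and write $a\cong GX$. We have $a\in\mathcal T*\mathcal F\subseteq\mathcal H[1]*\mathcal H$. Since $G$ is t-exact and is the identity on $\mathcal H$, the complex $X$ has cohomology only in degrees $-1$ and $0$. It is therefore isomorphic to a complex with terms in these two degrees. Hence $X$, and with it $a$, lies in $\mathcal H*\mathcal H[1]$.

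**(c)⇒(a).** Let $D$ be either $D^b(\mathcal A)$ or $D^b(\mathcal H)$, in both cases with the t-structure whose heart is $\mathcal H$.

*Step 1: $D=D^{\ge0}*D^{\le-1}$.*

In $D^b(\mathcal H)$ this is brutal truncation. In $D^b(\mathcal A)$, every object lies, for some $m\ge0$, in
$$
\begin{aligned}
\mathcal A[-m]*\dots*\mathcal A[m]
&\subseteq(\mathcal H[-m]*\mathcal H[-m+1])*\dots*(\mathcal H[m]*\mathcal H[m+1])\\
&=(\mathcal H[-m]*\dots*\mathcal H)*(\mathcal H[1]*\dots*\mathcal H[m+1])\\
&\subseteq D^{\ge0}*D^{\le-1}.
\end{aligned}
$$

*Step 2: for $X,Y\in\mathcal H$, $n\ge1$ and $u\colon X\to Y[n]$ in $D$, there is an epimorphism $p\colon B\to X$ in $\mathcal H$ with $up=0$.*

Complete $u$ to a triangle $C\to X\to Y[n]$. Then $C\in\mathcal H[n-1]*\mathcal H\subseteq D^{\le0}$. Step 1 gives a triangle $B\to C\to C'$ with $B\in D^{\ge0}$ and $C'\in D^{\le-1}$. The object $B$ is an extension of $C$ by $C'[-1]$, so it also lies in $D^{\le0}$. Thus $B\in\mathcal H$.

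The composite $p\colon B\to C\to X$ satisfies $up=0$. It is an epimorphism because $H^0_{\mathcal H}(C')=0$ and $H^0_{\mathcal H}(Y[n])=0$.

*Step 3: $G$ is an equivalence.*

We claim that $G$ is bijective on $\operatorname{Hom}(X,Y[n])$ for all $X,Y\in\mathcal H$ and all $n$. This is clear for $n\le0$. Let $n\ge1$ and assume the claim for $n-1$.

For an exact sequence $0\to Z\to B\xrightarrow{p}X\to0$ in $\mathcal H$, the long exact sequence gives, in both categories and compatibly with $G$,
$$\{u\colon X\to Y[n]\mid up=0\}\;\cong\;\operatorname{coker}\bigl(\operatorname{Hom}(B,Y[n-1])\to\operatorname{Hom}(Z,Y[n-1])\bigr).$$
By induction $G$ is bijective on the right-hand side, hence on the left-hand side. By Step 2, every $u$ in either category belongs to the left-hand side for some $p$. This proves the claim.

The heart $\mathcal H$ generates both triangulated categories. So $G$ is fully faithful by the five lemma. Its essential image is then a triangulated subcategory containing $\mathcal H$, and hence is all of $D^b(\mathcal A)$.

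**(c)⇔(d).** Since $\operatorname{Hom}(\mathcal F[1],\mathcal T)=0$, the triangles defining $\mathcal T[-1]*\mathcal F[1]$ split. Therefore
$$\mathcal H*\mathcal H[1]=\mathcal F*\mathcal T[-1]*\mathcal F[1]*\mathcal T=\mathcal F*\bigl(\mathcal F[1]\oplus\mathcal T[-1]\bigr)*\mathcal T .$$
So $a\in\mathcal A$ lies in $\mathcal H*\mathcal H[1]$ if and only if there are triangles
$$f_1\to a\to L,\qquad K\to L\to t_0,$$
with $K\cong f_0[1]\oplus t_1[-1]$, where $f_i\in\mathcal F$ and $t_i\in\mathcal T$.

The first triangle says that $L$ is isomorphic to a complex $f_1\to a$ in degrees $-1,0$. We have $\operatorname{Hom}(L,t_0)=\operatorname{Hom}_{\mathcal A}(H^0L,t_0)$, so every morphism from this complex to $t_0$ is a chain map. The second triangle therefore says that $K$ is isomorphic to a complex $f_1\to a\to t_0$.

Thus $a\in\mathcal H*\mathcal H[1]$ if and only if some complex $f_1\to a\to t_0$ is isomorphic to some $f_0[1]\oplus t_1[-1]$. By the third standard fact, this means exactly that $a$ has a sequence (1) with zero class. ∎

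## 3. Splitting torsion pairs

Call $a\in\mathcal A$ *good* if it has a sequence (1) with zero class. Any exact sequence $f_1\to a\to t_0$ with $f_1\in\mathcal F$ and $t_0\in\mathcal T$ extends to a sequence (1), because $\mathcal F$ is closed under subobjects and $\mathcal T$ under quotients.

As in [P], a class *generates* $\mathcal A$ if every object is a quotient of a finite direct sum of its members. *Cogenerates* is defined dually.

**Lemma 2.** *Good objects are closed under finite direct sums, subobjects and quotients. Hence $\tau$ is derived as soon as some generating or cogenerating class consists of good objects.*

*Proof.* Direct sums are clear. Let $K=(f_1\to a\to t_0)$ witness that $a$ is good, let $a'\subseteq a$, and let $f_1'\subseteq f_1$ be the preimage of $a'$. Then $K'=(f_1'\to a'\to t_0)$ is exact in the middle, and the inclusion $K'\to K$ is the identity on $H^{-1}$. By functoriality of the truncation triangle, the class of $K'$ is a pullback of the class of $K$, so it is zero. Quotients are dual. ∎

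**Theorem 3** ([P, 2.1 and 2.2]; compare [CHZ, Corollary 4.1]). *If $\mathcal F*\mathcal T$ generates or cogenerates $\mathcal A$, then $\tau$ is derived. In particular, $\tau$ is derived if the torsion sequence splits for every object of some generating or cogenerating class.*

*Proof.* Objects of $\mathcal F*\mathcal T$ are good, with $f_0=t_1=0$. Apply Lemma 2. ∎

This covers injective-splitting torsion pairs when there are enough injectives, and projective-splitting ones when there are enough projectives.

**Theorem 4.** *If $R$ is a commutative noetherian ring, then every torsion pair in $\operatorname{Mod}R$ is derived.*

*Proof.* Let $I$ be the torsion part of $R$ and let $\mathfrak a=\operatorname{Ann}I$. By the Artin–Rees lemma, some $J=\mathfrak a^n$ with $n\ge1$ satisfies $J\cap I\subseteq\mathfrak aI=0$. So $J$ embeds in $R/I$, and $J\in\mathcal F$.

For $M$ finitely generated and $N$ arbitrary, $\operatorname{Ass}\operatorname{Hom}(M,N)=\operatorname{Supp}M\cap\operatorname{Ass}N$ [B, Chapter IV, §1.4]. So whether $\operatorname{Hom}(M,N)$ vanishes depends on $M$ only through its support. Both $I$ and $R/J$ have support $V(\mathfrak a)$, and $\operatorname{Hom}(I,\mathcal F)=0$. Hence $\operatorname{Hom}(R/J,\mathcal F)=0$, that is, $R/J\in\mathcal T$.

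Thus $R\in\mathcal F*\mathcal T$. Both $\mathcal F$ and $\mathcal T$ are closed under arbitrary direct sums of modules, so all free modules lie in $\mathcal F*\mathcal T$. Apply Theorem 3. ∎

## 4. Global dimension at most two

Order torsion pairs by inclusion of their torsion classes, and write $t_\tau a$ for the torsion part of $a$. For a noetherian object $M$, let $\operatorname{tr}_FM$ be the largest subobject of $M$ that is a quotient of some $F^n$.

**Theorem 5** ([P, 2.11, 2.12 and 2.14]). *Suppose that $\operatorname{gldim}\mathcal A\le2$ and that $M$ is a noetherian generator. Put $F=M/t_\tau M$.*

1. *$\tau$ is derived if and only if $M/\operatorname{tr}_FM$ embeds in an object of $\mathcal T$.*
2. *If $\tau$ is derived, $\tau\le\tau'$ and $t_\tau M=t_{\tau'}M$, then $\tau'$ is derived.*
3. *Every chain of derived torsion pairs has a join, and this join is derived.*

*The dual statements hold for an artinian cogenerator.*

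*Proof.* (1) Since $\operatorname{Ext}^3=0$, Lemma 2 shows that $\tau$ is derived if and only if there is an exact sequence $f\to M\to t$ with $f\in\mathcal F$ and $t\in\mathcal T$. An embedding $M/\operatorname{tr}_FM\hookrightarrow t$ gives such a sequence with $f=F^n$.

Conversely, take such a sequence. The object $f$ is a torsion-free quotient of some $M^n$, hence a quotient of $F^n$. So the kernel of $M\to t$ lies in $\operatorname{tr}_FM$, and $M/\operatorname{tr}_FM$ embeds in a quotient of $t$.

(2) This is immediate from (1).

(3) The empty chain has join $(0,\mathcal A)$, which is derived. Let $\tau_j=(\mathcal T_j,\mathcal F_j)$ be a nonempty chain. Every object $a$ is noetherian, so the subobjects $t_{\tau_j}a$ have a largest member $ta$. Then $ta\in\bigcup_j\mathcal T_j$ and $a/ta\in\bigcap_j\mathcal F_j$. Thus $(\bigcup_j\mathcal T_j,\bigcap_j\mathcal F_j)$ is a torsion pair, and it is the join. It gives $M$ the same torsion part as some $\tau_j$, so (2) applies.

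Condition (d) is self-dual, which gives the dual statements. ∎

If $\mathcal A$ is a length category and $M$ both generates and cogenerates it, then being derived depends only on $t_\tau M$ [P, 2.13]. Indeed, two pairs with the same torsion part of $M$ share it with their join. One goes up to the join by (2) and down by its dual.

## 5. Hereditary and cohereditary torsion pairs

We use the following observation here and in §6.

> **(N)** If $\tau$ is derived, $P$ is projective and $\operatorname{Hom}(P,\mathcal T)=0$, then $P\in\mathcal F$.

Indeed, in a sequence (1) for $P$ the map $P\to t_0$ is zero, so $f_1\to P$ is a split epimorphism.

Let $\Lambda$ be an artin algebra and $\mathcal S$ a set of isomorphism classes of simple right modules. Let $\operatorname{filt}\mathcal S\subseteq\operatorname{mod}\Lambda$ consist of the modules with all composition factors in $\mathcal S$. Let $P$ and $E$ be the projective cover and the injective envelope of the direct sum of the simples outside $\mathcal S$.

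**Theorem 6** ([P, 3.5]).

1. *$(\operatorname{filt}\mathcal S,\mathcal S^\perp)$ is derived if and only if $\operatorname{soc}P$ has no summand in $\mathcal S$.*
2. *$({}^\perp\mathcal S,\operatorname{filt}\mathcal S)$ is derived if and only if $\operatorname{top}E$ has no summand in $\mathcal S$.*

In the notation of [P], these conditions read $\Phi_+(\mathcal S^c)\subseteq\mathcal S^c$ and $\Phi_-(\mathcal S^c)\subseteq\mathcal S^c$.

*Proof.* In (1) we have $\mathcal T=\{N\mid\operatorname{Hom}(P,N)=0\}$, and the condition says that $P\in\mathcal F$. It is necessary by (N).

Conversely, suppose $P\in\mathcal F$. For a module $N$, choose $P^n\to N$ with image $\operatorname{tr}_PN$. Its cokernel lies in $\mathcal T$, because $P$ is projective. This gives a sequence (1) with $t_1=0$, so $N$ is good. Part (2) is dual. ∎

**The path version.** Let $\Lambda=kQ/I$ with $I$ admissible. Let $S$ be the set of vertices corresponding to $\mathcal S$, and put $e=\sum_{i\notin S}e_i$. Then $P=e\Lambda$ and $\mathcal T=\{N\mid Ne=0\}$. The condition in Theorem 6(1) becomes
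$$x\Lambda e\neq0\quad\text{for every nonzero }x\in e\Lambda.$$

If $I$ is monomial, it suffices to test this on paths $x$. Indeed, the nonzero paths form a basis, and right multiplication by a path sends distinct basis paths to distinct basis paths or to zero. We recover the condition of [P, Corollary 3.6]: every nonzero path starting outside $S$ can be prolonged, possibly trivially, to a nonzero path ending outside $S$. The cohereditary case is dual.

That corollary is stated for arbitrary relations, but paths do not suffice in general. Take arrows $\alpha,\beta\colon1\to2$ and $\gamma\colon2\to3$, the relation $\alpha\gamma=\beta\gamma$, and $S=\{2\}$. The path condition holds. However, $(\alpha-\beta)\Lambda e=0$, so the torsion pair is not derived.

## 6. 2-tilting acyclic algebras

A finite-dimensional algebra is *acyclic* if there is no cycle of nonzero non-isomorphisms between its indecomposable projectives. It is *2-tilting acyclic* if the endomorphism algebra of each of its two-term tilting complexes is acyclic. Write $\sigma\lessdot\sigma'$ if $\sigma<\sigma'$ and no torsion pair lies strictly between them.

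**Lemma 7.** *Let $\Gamma$ be acyclic, and let $(\mathcal T,\mathcal F)$ be a derived torsion pair in $\operatorname{mod}\Gamma$ with $\mathcal T\ne0$. Then $(\operatorname{filt}S,S^\perp)$ is derived for some simple $S\in\mathcal T$.*

*Proof.* By acyclicity, we can number the simples $S_j$ so that the projective cover $P_j$ has only composition factors $S_l$ with $l\le j$. The class $\mathcal T$ contains a simple module. Let $i$ be the largest index with $S_i\in\mathcal T$.

The top of a module in $\mathcal T$ lies in $\mathcal T$, so such a module is a quotient of a sum of projectives $P_l$ with $l\le i$. For $j>i$ this gives $\operatorname{Hom}(P_j,\mathcal T)=0$. Then $P_j\in\mathcal F$ by (N), so $\operatorname{Hom}(S_i,P_j)=0$. For $j<i$, the same vanishing holds by the numbering. Apply Theorem 6(1) to $\{S_i\}$. ∎

To apply the lemma at other torsion pairs we use three standard results, which also underlie the argument in [P].

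- **(T1)** Given a bounded t-structure, put $\mathcal U=D^{\le-1}$. The map $\rho=(\mathcal T,\mathcal F)\mapsto\mathcal U_\rho=\mathcal U*\mathcal T$ is an order isomorphism from the torsion pairs in its heart to the aisles between $\mathcal U$ and $\mathcal U[-1]$ [HRS, W].
- **(T2)** The tilted heart of a functorially finite torsion pair in $\operatorname{mod}\Lambda$ is equivalent to $\operatorname{mod}\operatorname{End}(T)$, where $T$ is the associated two-term silting complex [AIR, Theorems 2.7 and 3.2; KY, Lemma 5.3]. If the pair is derived, then $T$ is tilting [PsV, Proposition 5.1].
- **(T3)** If $\sigma$ is functorially finite and $\sigma\lessdot\sigma'$, then $\sigma'$ is functorially finite [DIJ, Theorem 3.1].

**Theorem 8** ([P, 3.19 and 3.20]). *Let $\Lambda$ be a 2-tilting acyclic algebra over a field $k$.*

1. *Let $\sigma<\tau$ be derived torsion pairs in $\operatorname{mod}\Lambda$, with $\sigma$ functorially finite. Then there is a functorially finite derived pair $\sigma'$ with $\sigma\lessdot\sigma'\le\tau$. The same holds with the order reversed.*
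2. *Suppose that only finitely many functorially finite torsion pairs are derived. Then every derived pair is functorially finite, and the derived pairs form a union of maximal chains of the lattice of torsion pairs.*

*Proof.* (1) By (T2), the heart of $\sigma$ is equivalent to $\operatorname{mod}\Gamma$ with $\Gamma$ acyclic. Its realisation functor is an equivalence $G_\sigma\colon D^b(\operatorname{mod}\Gamma)\to D^b(\operatorname{mod}\Lambda)$.

We have $\mathcal U_\sigma\subsetneq\mathcal U_\tau\subseteq\mathcal U_\sigma[-1]$. By (T1), transporting aisles along $G_\sigma$ gives an isomorphism $\rho\mapsto\bar\rho$ from the interval $[\sigma,\tau]$ to an interval $[0,\bar\tau]$ of torsion pairs in $\operatorname{mod}\Gamma$, with $\bar\tau\neq0$.

The equivalence $G_\sigma$ identifies the hearts of $\bar\rho$ and $\rho$. Composing it with a realisation functor for $\bar\rho$ gives one for $\rho$. So $\rho$ is derived if and only if $\bar\rho$ is.

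Lemma 7 now gives a derived pair $(\operatorname{filt}S,S^\perp)\le\bar\tau$. It covers $0$, because every nonzero module in $\operatorname{filt}S$ has $S$ as a quotient. The corresponding pair $\sigma'$ is derived and satisfies $\sigma\lessdot\sigma'\le\tau$. It is functorially finite by (T3).

For the reversed order, pass to $\Lambda^{\mathrm{op}}$. The duality $\operatorname{Hom}_k(-,k)$ reverses the order of torsion pairs and preserves both functorial finiteness and condition (d). The duality $\operatorname{Hom}_\Lambda(-,\Lambda)[1]$ on two-term tilting complexes shows that $\Lambda^{\mathrm{op}}$ is 2-tilting acyclic.

(2) Let $\tau$ be derived. Start at $(0,\operatorname{mod}\Lambda)$ and apply (1) repeatedly. By finiteness we reach $\tau$, which is therefore functorially finite. Continue from $\tau$ to the derived pair $(\operatorname{mod}\Lambda,0)$. We obtain a finite chain of covers from the bottom of the lattice to the top, hence a maximal chain. It contains $\tau$ and consists of derived pairs. ∎

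## References

- [AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).
- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [B] N. Bourbaki, *Commutative Algebra*, Chapters 1–7.
- [C] X.-W. Chen, *A short proof of HRS-tilting*, arXiv:0902.0876.
- [CHZ] X.-W. Chen, Z. Han, Y. Zhou, *Derived equivalences via HRS-tilting*, Adv. Math. 354 (2019); arXiv:1804.05629.
- [DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, Int. Math. Res. Not. (2019).
- [HH] Z. Han, P. He, *Ideal filtrations and stabilization in alternating HRS tilting*, arXiv:2610.14914.
- [HRS] D. Happel, I. Reiten, S. O. Smalø, *Tilting in abelian categories and quasitilted algebras*, Mem. Amer. Math. Soc. 120 (1996).
- [KY] S. Koenig, D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. 19 (2014).
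- [P] S. Pavon, *Detecting derived equivalences with the CHZ criterion*, arXiv:2509.12983.
- [PaV] S. Pavon, J. Vitória, *Hearts for commutative noetherian rings: torsion pairs and derived equivalences*, Doc. Math. 26 (2021); arXiv:2009.08763.
- [Pl] M. Plogmann, *Complicial simple-minded collections*, arXiv:2603.03122.
- [Po] L. Positselski, *Mixed Artin–Tate motives with finite coefficients*, Mosc. Math. J. 11 (2011); arXiv:1006.4343.
- [PsV] C. Psaroudakis, J. Vitória, *Realisation functors in tilting theory*, Math. Z. 288 (2018); arXiv:1511.02677.
- [W] J. Woolf, *Stability conditions, torsion theories and tilting*, J. Lond. Math. Soc. 82 (2010).
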